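\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PC}{\hat{\mathcal{C}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Shc}{\mathrm{Sh}_{\mathrm{can}}(\mathcal{C})}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator*{\colim}{colim}

\title{Canonical higher sheaf theories and large cardinals}
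\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether every small $\infty$-category $\cC$ has a smallest sub-canonical $\infty$-topos of sheaves. Stenzel showed that the higher geometric sheaves play this role if $\cC$ has pullbacks, subject to a caveat about size. We remove both the pullbacks and the caveat whenever there is a strongly compact cardinal above the size of $\cC$, and in fact under a weaker hypothesis. We then show that large cardinals are needed. We construct a commutative ring $R$ such that, if $0^\sharp$ does not exist, the higher geometric sheaves on the $\infty$-category of perfect $R$-complexes do not form a presentable $\infty$-category. The existence of canonical $\infty$-toposes is hence independent of ZFC, relative to the consistency of a proper class of strongly compact cardinals. It also follows that, consistently, there are cohomological Bousfield classes which are not generated by a set, and left exact localizations of presheaf $\infty$-toposes which are not accessible.
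\end{abstract}

\section{Introduction}

\begin{notation}
We write $\mathcal{S}$ for the $\infty$-category of spaces, and $y\colon\cC\to\PC$ for the Yoneda embedding of a small $\infty$-category $\cC$. An object $X$ is \emph{local} for a map $f$ if $\Map(f,X)$ is an equivalence. A \emph{localization} of $\PC$ is a reflective full sub-$\infty$-category. It is \emph{sub-canonical} if it contains the representables, and it is a \emph{subtopos} if it is both left exact and accessible. We work in ZFC. If smallness is taken relative to a Grothendieck universe, all set-theoretic hypotheses are to be read inside that universe.
\end{notation}

\paragraph{A motivation}
The Grothendieck topologies on a small ordinary category form a set, and the join of the sub-canonical ones is the canonical topology. For a small $\infty$-category $\cC$ this argument is not enough. A subtopos of $\PC$ is not determined by the sieves it inverts, and there is no evident bound on the size of the maps needed to present it.

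Stenzel \cite{stenzel} approached this problem by way of higher covering diagrams. Suppose $\cC$ has pullbacks. For each uncountable regular cardinal $\kappa$, the $\kappa$-small higher covering diagrams define a sub-canonical subtopos $\Sh_{\Geo_\kappa}(\cC)$. These decrease with $\kappa$, and every sub-canonical subtopos contains one of them \cite[Proposition 3.38, Theorem 3.41, Remark 6.2]{stenzel}. Their intersection $\Sh_{\Geo}(\cC)$, the higher geometric sheaf theory of $\cC$, is thus the only candidate for a canonical $\infty$-topos. But this intersection is indexed by a proper class, and \cite{stenzel} leaves open whether it is an $\infty$-topos, or even a localization. The statement one would like to have is the following.
\begin{itemize}
\item[(Can)] For every small $\infty$-category $\cC$ there is a smallest sub-canonical subtopos of $\PC$.
\end{itemize}
We prove that (Can) holds if there is a proper class of strongly compact cardinals, and that it fails in G\"odel's constructible universe.

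To see where set theory enters, let $\cC$ consist of the perfect complexes over a ring $R$. Every complex $A$ with $\RHom_R(A,R)=0$ defines a presheaf on $\cC$ which a canonical $\infty$-topos has to make contractible. So we have to ask whether these complexes are generated by a set. This is a relative of the problem of the existence of cohomological localizations. For spaces, Bagaria, Casacuberta, Mathias and Rosick\'y solved that problem using supercompact cardinals \cite{bcmr}. Casacuberta and Guti\'errez obtained existence, without accessibility, from the weak Vop\v{e}nka principle \cite{cg}. See \cite[Section 2]{bchsz} for the questions that are open in ZFC.

Negative results are known in low degrees. Examples are the work of Dugas and G\"obel on radicals of abelian groups \cite{dg}, and the theorem of Cort\'es-Izurdiaga and \v{S}aroch that $\lambda$-pure-injective modules are pure-injective if $0^\sharp$ does not exist \cite{cs}. Left exactness however requires vanishing in all degrees at once, and the usual constructions which kill $\Hom(A,R)$ create new classes in $\Ext^1(A,R)$. Our ring is designed so that these new classes can be killed in turn, one degree at a time.

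\paragraph{Summary of results}
In Section~\ref{seccan} we define an $\infty$-category $\Shc$ of canonical sheaves for every small $\cC$. It agrees with $\Sh_\Geo(\cC)$ if $\cC$ has pullbacks. We show that its reflector is left exact whenever it exists (Theorem~\ref{thmlex}). In Section~\ref{secultra} we show that $\Shc$ is the smallest sub-canonical subtopos if the homotopy sets of all mapping spaces of $\cC$ have cardinality less than $\mu$ and there is a $\mu$-strongly compact cardinal (Theorem~\ref{thmpos}). In Section~\ref{secring} we construct a commutative ring $R$ of cardinality $\beth_\omega$. Under a hypothesis (H), which holds if $0^\sharp$ does not exist, the complexes $A$ with $\RHom_R(A,R)=0$ are not generated by a set (Corollary~\ref{corbousfield}). In Section~\ref{secperf} we deduce from (H) that $\Sh_\Geo(\Perf(R))$ is not presentable (Theorem~\ref{thmneg}). This gives the independence of (Can) (Corollary~\ref{corind}), as well as a consistent example of a non-accessible left exact localization (Corollary~\ref{corwvp}). Section~\ref{secapp} is an appendix with the combinatorics used in Section~\ref{secring}.

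\section{Canonical covers and localizations}\label{seccan}

In this section we fix a small $\infty$-category $\cC$, with no assumption on limits, and collect what can be said in ZFC. We write $\Delta^nf$ for the $n$-th iterated diagonal of a map $f$, with $\Delta^0f=f$. Our starting point is the main theorem of Anel, Biedermann, Finster and Joyal.

\begin{theorem}[\cite{abfj}]\label{thmabfj}
Let $\Sigma$ be a set of maps in $\PC$. The presheaves which are local for all base changes of all $\Delta^nf$, for $f\in\Sigma$ and $n\geq0$, form a subtopos $\Sh_\Sigma(\cC)$.
\end{theorem}

We denote its reflector by $L_\Sigma$. Every subtopos is of this form, because it consists of the local objects for some set of maps, and it inverts the base changes of their diagonals.

\begin{definition}
A map in $\PC$ is a \emph{$\cC$-equivalence} if all representables are local for it. A map $f$ is a \emph{canonical cover} if all base changes of all $\Delta^nf$, $n\geq0$, are $\cC$-equivalences. We write $\Shc\subseteq\PC$ for the presheaves which are local for all canonical covers.
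\end{definition}

The canonical covers are closed under diagonals and base change. Since $\cC$-equivalences are closed under colimits, it suffices in the definition to consider base changes to representables.

\begin{remark}
The definition can be phrased by colimits in $\cC$. Consider a map $A\to yB$, an arrow $g\colon D\to B$, and a map $p$ from a sphere $S^{n-1}$ to the fiber of $A(D)$ over $g$, where $S^{-1}=\emptyset$. The arrows $h\colon D'\to D$ equipped with an extension of $h^\ast p$ to the $n$-disc form a right fibration over $\cC_{/D}$. These fibrations represent the base changes of the $n$-th diagonal to representables. Thus $A\to yB$ is a canonical cover if and only if all of them are colimiting cocones. This replaces the pre-diagonals of \cite{stenzel} in the absence of pullbacks.
\end{remark}

\begin{proposition}\label{propinter}\leavevmode
\begin{enumerate}
\item A sub-canonical left exact localization of $\PC$ inverts only canonical covers, and it contains $\Shc$.
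\item If $\Sigma$ is a set of canonical covers, then $\Sh_\Sigma(\cC)$ is sub-canonical.
\item $\Shc$ is the intersection of all sub-canonical subtoposes. If $\cC$ has pullbacks, it equals $\Sh_\Geo(\cC)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The maps inverted by a left exact localization $\cE$ are closed under diagonals and base change, and $\cE$ consists of the objects local for them. This gives Part 1. Part 2 holds by definition. The first half of Part 3 follows, since the objects of $\Sh_{\{f\}}(\cC)$ are local for $f$. The second half then follows from the results of \cite{stenzel} recalled in the introduction.
\end{proof}

Let $J$ be the set of sieves $S\hookrightarrow yB$ which are canonical covers. Every map is the colimit of its base changes to representables. Hence $L_J$ inverts every monomorphism which is a canonical cover.

\begin{theorem}\label{thmlex}
If $\Shc$ is reflective in $\PC$, then its reflector is left exact.
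\end{theorem}
\begin{proof}
Call a map \emph{modal} if it is right orthogonal to all canonical covers. Modal maps are closed under composition, base change, diagonals and limits in slices. As canonical covers are stable under base change, modal maps are also closed under dependent products along arbitrary maps. By Proposition~\ref{propinter}, a map $q\colon X\to B$ is modal if and only if it is right orthogonal to the $L_\Sigma$-equivalences for every set $\Sigma$ of canonical covers. By left exactness, this means that each map
\begin{equation}\label{equgap}
X\to B\times_{L_\Sigma B}L_\Sigma X
\end{equation}
is an equivalence. The formation of (\ref{equgap}) commutes with base change. So being modal can be tested after base change along an effective epimorphism.

First, suppose that the diagonal $V\to V\times V$ of a presheaf $V$ is modal. We claim that $L_JV\in\Shc$. Let $\Sigma\supseteq J$ be a set of canonical covers. The map (\ref{equgap}) for $V\to V\times V$ is the diagonal of the unit $V\to L_\Sigma V$, so this unit is a monomorphism. It is also a canonical cover, and hence is inverted by $L_J$. Thus $L_JV\simeq L_\Sigma V$. As $\Sigma$ was arbitrary, the claim follows.

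Second, we show that every modal map $q\colon X\to B$ is a base change of a map in $\Shc$. By \cite[Theorem 6.1.6.8]{htt}, $q$ is a base change of a univalent map $u\colon V'\to V$. Replacing $V$ by the image of $B$, we may assume that $B\to V$ is an effective epimorphism. Then $u$ is modal. By univalence, the base change of $V\to V\times V$ to $B\times B$ is the object of equivalences between $X\times B$ and $B\times X$ over $B\times B$. This is a finite limit of internal homs between modal objects of the slice, and so it is modal. Hence the diagonal of $V$ is modal. So is the diagonal $V'\to V'\times_VV'\to V'\times V'$. By the first step, $L_Ju$ lies in $\Shc$, and $u$ is a base change of it by (\ref{equgap}).

Finally, let $f\colon A\to B$ be inverted by the reflector onto $\Shc$. By the second step, $f$ is left orthogonal to all modal maps. Given $g\colon B'\to B$ and $Z\in\Shc$, apply this to the modal map $\Pi_g(B'\times Z)\to B$. It follows that $\Map(B',Z)\to\Map(B'\times_BA,Z)$ is an equivalence. So the inverted maps are stable under base change, which implies left exactness \cite[Proposition 6.2.1.1]{htt}.
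\end{proof}

\begin{corollary}\label{corequiv}
The following are equivalent.
\begin{enumerate}
\item $\Shc$ is presentable.
\item $\Shc$ is a subtopos of $\PC$.
\item There is a smallest sub-canonical subtopos of $\PC$.
\item There is a minimal sub-canonical subtopos of $\PC$.
\end{enumerate}
If $\cC$ has pullbacks, they hold if and only if $\Sh_\Geo(\cC)=\Sh_{\Geo_\kappa}(\cC)$ for some $\kappa$.
\end{corollary}
\begin{proof}
Assume Part 1. For some $\kappa$ all representables are $\kappa$-compact in $\Shc$, so the inclusion into $\PC$ preserves $\kappa$-filtered colimits. It also preserves limits, and hence has a left adjoint \cite[Corollary 5.5.2.9]{htt}. Theorem~\ref{thmlex} now gives Part 2. Part 2 implies Part 3 by Proposition~\ref{propinter}, and Part 3 implies Part 4. If $\Sh_\Sigma(\cC)$ is minimal, it equals $\Sh_{\Sigma\cup\{f\}}(\cC)$ for every canonical cover $f$, and hence equals $\Shc$. This gives Part 1. The last statement holds because every sub-canonical subtopos contains some $\Sh_{\Geo_\kappa}(\cC)$.
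\end{proof}

\begin{remark}\label{remtrunc}
These conditions hold if $\cC$ is an $n$-category for some finite $n$. Indeed, let $f$ be a canonical cover. The images of the maps $\Delta^mf$ are monomorphisms inverted by $L_{\{f\}}$, and hence by $L_J$. So $L_Jf$ is $\infty$-connected, and the hypercompletion of $\Sh_J(\cC)$ is contained in $\Shc$. If the representables are truncated, this hypercompletion is sub-canonical, and so it equals $\Shc$.
\end{remark}

\section{Ultrapowers and small generation}\label{secultra}

In this section we show that a suitable large cardinal bounds the size of the canonical covers which have to be considered. The argument is a homotopical version of one from module theory: Cort\'es-Izurdiaga and \v{S}aroch \cite{cs} use strongly compact cardinals to show that Ext-orthogonal classes are closed under $\kappa$-pure submodules. We only need the following weaker notion, studied by Bagaria and Magidor \cite{bm}.

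\begin{definition}
Let $\mu\leq\kappa$ be infinite cardinals. Then $\kappa$ is \emph{$\mu$-strongly compact} if every proper $\kappa$-complete filter on any set extends to a $\mu$-complete ultrafilter.
\end{definition}

A strongly compact cardinal $\kappa$ is $\mu$-strongly compact for all $\mu\leq\kappa$. Every cardinal above a $\mu$-strongly compact one is again $\mu$-strongly compact.

Let $\cD$ be a presheaf $\infty$-category and let $\kappa$ be regular. Every object of $\cD$ is the colimit of a diagram of $\kappa$-compact objects indexed by a $\kappa$-directed poset \cite[Section 5.3]{htt}. Likewise, every arrow is such a colimit of arrows between $\kappa$-compact objects. A map $g\colon X'\to X$ is \emph{$\kappa$-pure} if, for every map $u\colon K\to K'$ of $\kappa$-compact objects, a map $a\colon K\to X'$ extends along $u$ up to homotopy whenever $ga$ does. The next lemma is modelled on \cite[Theorem 2.34]{ar}.

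\begin{lemma}\label{lemmapure}
There is a regular cardinal $\lambda$ such that every $X\in\cD$ is the colimit of a diagram of $\lambda$-compact objects whose maps to $X$ are $\kappa$-pure.
\end{lemma}
\begin{proof}
Fix a skeleton of the homotopy category of $\kappa$-compact objects. Choose $\chi\geq\kappa$ with $\chi^{<\kappa}=\chi$ which bounds the number of its morphisms. Write $X=\colim_{i\in I}X_i$ with $I$ $\kappa$-directed and each $X_i$ in the skeleton. For each $i$, there are at most $\chi$ pairs $(u\colon K\to K',a\colon K\to X_i)$ in the skeleton such that $K\to X_i\to X$ extends along $u$. For each of them, use compactness to choose $i'\geq i$ such that $K\to X_i\to X_{i'}$ extends along $u$.

Call $T\subseteq I$ closed if it is $\kappa$-directed, has cardinality at most $\chi$, and contains with each $i$ all the chosen $i'$. Every subset of cardinality at most $\chi$ lies in a closed one: add the chosen elements and upper bounds for the subsets of size less than $\kappa$, and repeat this $\kappa$ times. So $I$ is the directed union of its closed subsets, and $X$ is the colimit of the objects $X_T=\colim_{i\in T}X_i$. These are $\chi^+$-compact. A map from a $\kappa$-compact object to $X_T$ factors through some $X_i$ with $i\in T$, and so $X_T\to X$ is $\kappa$-pure.
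\end{proof}

An ultrafilter $U$ defines an ultrapower functor $\Upsilon X=\colim_{S\in U}X^S$ on $\cD$, together with a diagonal transformation $d\colon\mathrm{id}\to\Upsilon$. It is computed objectwise. It is left exact, as it is a filtered colimit of left exact functors.

\begin{lemma}\label{lemmaultra}
Let $\kappa$ be regular and $\mu$-strongly compact, and let $g\colon X'\to X$ be $\kappa$-pure. Then there is a $\mu$-complete ultrafilter such that $d\colon X'\to\Upsilon X'$ factors through $g$.
\end{lemma}
\begin{proof}
Write $g$ as a colimit of maps $K_i\to K_i'$ between $\kappa$-compact objects, over a $\kappa$-directed poset $I$. Then $X$ is the colimit in $\cD_{X'/}$ of the pushouts $X_i=X'\sqcup_{K_i}K_i'$. By purity there are maps $r_i\colon X_i\to X'$ under $X'$, not necessarily compatible. Restriction of diagrams to the set of objects of $I$ has a right adjoint, which sends a family $(Y_j)$ to the diagram $i\mapsto\prod_{j\geq i}Y_j$. So the family $(r_i)$ transposes to a natural transformation $X_i\to\prod_{j\geq i}X'$ under $X'$.

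The sets $\{j\mid j\geq i\}$ generate a proper $\kappa$-complete filter. Extend it to a $\mu$-complete ultrafilter. Passing to colimits, we obtain maps $X\to\colim_i\prod_{j\geq i}X'\to\Upsilon X'$ under $X'$.
\end{proof}

\begin{lemma}\label{lemmatransfer}
Let $U$ be an ultrafilter such that $d\colon yC\to\Upsilon yC$ is an equivalence for all $C\in\cC$. Let $f'$ be a map in $\PC$ such that $d\colon f'\to\Upsilon f'$ factors in $\PC^{\Delta^1}$ through a canonical cover. Then $f'$ is a canonical cover.
\end{lemma}
\begin{proof}
Let $M$ be the class of maps $f'$ with such a factorization $f'\to f\to\Upsilon f'$. It suffices to show that $M$ is closed under diagonals and base change, and consists of $\cC$-equivalences.

As $\Upsilon$ is left exact, we obtain a factorization $\Delta f'\to\Delta f\to\Upsilon\Delta f'$ of $d$. So $M$ is closed under diagonals.

Let $b\colon B'\to B$ be the map from the codomain of $f'$ to that of $f$, and let $p\colon Z\to B'$ be any map. The morphism $(\mathrm{id}_Z,b)\colon p\to bp$ is cocartesian for the codomain functor. So the factorization of $d_{B'}$ through $b$ lifts to a factorization $p\to bp\to\Upsilon p$ of $d_p$. Together we obtain maps of cospans $(f',p)\to(f,bp)\to(\Upsilon f',\Upsilon p)$ with composite $d$. Taking pullbacks yields $p^\ast f'\to(bp)^\ast f\to\Upsilon(p^\ast f')$, and so $p^\ast f'\in M$.

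Lastly, let $X$ be representable. In $\mathcal{S}^{\Delta^1}$, the composite
\[\Map(f',X)\to\Map(\Upsilon f',\Upsilon X)\to\Map(f,\Upsilon X)\to\Map(f',\Upsilon X)\]
is postcomposition with $d_X$, by naturality of $d$. It is hence an equivalence. So the arrow $\Map(f',X)$ is a retract of the invertible arrow $\Map(f,\Upsilon X)\simeq\Map(f,X)$, and is invertible itself.
\end{proof}

\begin{theorem}\label{thmpos}
Let $\cC$ be a small $\infty$-category. Let $\mu$ be an infinite cardinal such that the set of components and all homotopy groups of each mapping space of $\cC$ have cardinality less than $\mu$. Suppose that there is a $\mu$-strongly compact cardinal. Then $\Shc$ is an $\infty$-topos, and it is the smallest sub-canonical left exact localization of $\PC$. If $\cC$ has pullbacks, then $\Sh_\Geo(\cC)=\Sh_{\Geo_\kappa}(\cC)$ for all large enough regular $\kappa$.
\end{theorem}
\begin{proof}
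If $U$ is a $\mu$-complete ultrafilter, every function into a set of cardinality less than $\mu$ is constant on a member of $U$. Homotopy groups and $\pi_0$ commute with products and filtered colimits. Hence $d\colon yC\to\Upsilon yC$ is an equivalence for all such $U$ and all $C\in\cC$.

Apply Lemma~\ref{lemmapure} to $\cD=\PC^{\Delta^1}$ and a regular $\mu$-strongly compact cardinal, and let $\lambda$ be the resulting bound. Let $\Sigma$ be a set of representatives of the $\lambda$-compact canonical covers. By Lemmas~\ref{lemmaultra} and~\ref{lemmatransfer}, every canonical cover is a colimit of members of $\Sigma$. Thus $\Sh_\Sigma(\cC)\subseteq\Shc$. The statement now follows from Proposition~\ref{propinter} and Corollary~\ref{corequiv}.
\end{proof}

\begin{remark}
Every proper filter extends to an ultrafilter. So the case $\mu=\aleph_0$, in which all these homotopy sets are finite, is a theorem of ZFC.
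\end{remark}

\section{Complexes with vanishing dual}\label{secring}

In this section we construct a ring $R$, together with complexes whose dual vanishes but whose small approximations all retract onto $R$. We write $D(R)$ for the derived $\infty$-category of $R$. We say that a complex lies \emph{in degrees $\geq n$} if its cohomology does, and that it is \emph{connective} if its cohomology lies in degrees $\leq0$. If $A$ is connective and $Y$ lies in degrees $\geq n$, then so does $\RHom_R(A,Y)$, and
\begin{equation}\label{equbottom}
H^n\RHom_R(A,Y)\cong\Hom_R(H^0A,H^nY).
\end{equation}

\subsection{The ring}\label{secsubring}

This subsection uses no hypothesis beyond ZFC. Tensor products of rings of growing cardinality, and the resulting phenomena in high degrees, are familiar from the work of Aoki \cite{aoki} and Zelich \cite{zelich} on descendability. A vanishing theorem related to Proposition~\ref{propdepth}, over a different ring, is due to Zhang \cite{zhang}.

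Let $k=\mathbb{F}_2$. In this subsection, unadorned tensor products are over $k$. Fix an infinite regular cardinal $\theta$. Let $\Gamma$ be the free abelian group on generators $g_\beta$, $\beta<\theta$, ordered so that an element is positive if its last non-zero coordinate is. Let $\Gamma_\beta$ be spanned by the $g_\gamma$ with $\gamma<\beta$, so that all its elements are smaller than $g_\beta$. In the field of Hahn series $k((t^\Gamma))$, let $O_\beta$ be the ring of series whose exponents are non-negative elements of $\Gamma_\beta$. Put
\[R(\theta)=\bigcup_{\beta<\theta}O_\beta,\qquad t_\beta=t^{g_\beta},\qquad
\sigma(\varepsilon)=\sum_{\gamma<\beta}\varepsilon(\gamma)t_\gamma\in O_\beta\quad\text{for }\varepsilon\colon\beta\to k,\ \beta<\theta.\]
Then $R(\theta)$ is a domain of cardinality at most $2^\theta$, and
\begin{equation}\label{equcauchy}
\sigma(\varepsilon)-\sigma(\varepsilon|_\gamma)\in t_\gamma R(\theta)\qquad\text{for }\gamma\leq\beta.
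\end{equation}
Let $a_\beta=\sum_{\gamma<\beta}t_\gamma$. Let $B(\theta)$ be the $R(\theta)$-module with generators $e$, $x$ and $z_\beta$, $\beta<\theta$, subject to the relations
\begin{equation}\label{equB}
x-a_\beta e=t_\beta z_\beta\qquad(\beta<\theta).
\end{equation}
Thus $x$ is a formal limit of the Cauchy sequence $(a_\beta e)$.

\begin{lemma}\label{lemmakunneth}
Let $F$ be an additive endofunctor of the category of $k$-vector spaces. Suppose that, for each $V$, every element of $F(V)$ comes from a subspace of $V$ of dimension less than $\theta$. Then $\Hom_{R(\theta)}(B(\theta),F(R(\theta)\otimes W))=0$ for every vector space $W$.
\end{lemma}
\begin{proof}
For each $\beta<\theta$, the $k$-linear map
\[\psi\colon O_\beta\oplus O_\beta\to R(\theta)/t_{\beta+1}R(\theta),\qquad(u,v)\mapsto v-a_{\beta+1}u,\]
is injective. Indeed, all exponents of $v-a_{\beta+1}u$ are smaller than $g_{\beta+1}$, so $\psi(u,v)=0$ implies $v-a_\beta u=t_\beta u$. The exponents on the left lie in $\Gamma_\beta$ and those on the right in $g_\beta+\Gamma_\beta$. Hence $u=v=0$.

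Injections of vector spaces split, so $F$ preserves them. Let $\varphi\colon B(\theta)\to F(R(\theta)\otimes W)$ be a homomorphism. As $\theta$ is regular, $\varphi(e)$ and $\varphi(x)$ lie in $F(O_\beta\otimes W)$ for some $\beta$. The injection $F(\psi\otimes W)$ sends $(\varphi(e),\varphi(x))$ to the image of $\varphi(x)-a_{\beta+1}\varphi(e)=t_{\beta+1}\varphi(z_{\beta+1})$, which is zero. So $\varphi(e)=\varphi(x)=0$. Each $t_\gamma$ acts injectively on $R(\theta)\otimes W$, and hence on $F(R(\theta)\otimes W)$. So $\varphi(z_\gamma)=0$ as well.
\end{proof}

\begin{definition}\label{defring}
Let $\theta_0=\aleph_0$ and $\theta_{n+1}=(2^{\theta_n})^+$. Put $R_n=R(\theta_n)$, $B_n=B(\theta_n)$, and
\[R_{<n}=R_0\otimes\dots\otimes R_{n-1},\qquad B_{<n}=B_0\otimes\dots\otimes B_{n-1},\qquad R=\colim_nR_{<n}.\]
We consider the $R$-modules $M_n=R\otimes_{R_n}B_n$ and $M_{<n}=R\otimes_{R_{<n}}B_{<n}$.
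\end{definition}

The commutative ring $R$ has cardinality $\sup_n\theta_n=\beth_\omega$. We have $M_{<0}=R$, and $M_{<n+1}$ is the ordinary tensor product $M_{<n}\otimes_RM_n$.

\begin{proposition}\label{propdepth}
The complex $\RHom_R(M_{<n},R)$ lies in degrees $\geq n$.
\end{proposition}
\begin{proof}
As $R$ is free over $R_{<n}$, it suffices to show that
\[Q_n(W)=\RHom_{R_{<n}}(B_{<n},R_{<n}\otimes W)\]
lies in degrees $\geq n$ for every vector space $W$. This is clear for $n=0$. Assume it holds for $n$, and put $F=H^nQ_n$. Both $R_{<n}$ and $B_{<n}$ have cardinality less than $\theta_n$. So $B_{<n}$ has a free resolution whose terms have cardinality less than $\theta_n$. A cocycle on it with values in $R_{<n}\otimes V$ takes values in $R_{<n}\otimes V'$ for some subspace $V'$ of dimension less than $\theta_n$. Hence $F$ satisfies the hypothesis of Lemma~\ref{lemmakunneth}. By adjunction,
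\[Q_{n+1}(W)\simeq\RHom_{R_n}(B_n,Q_n(R_n\otimes W)).\]
This lies in degrees $\geq n$. By (\ref{equbottom}) its cohomology in degree $n$ is $\Hom_{R_n}(B_n,F(R_n\otimes W))$, which vanishes by the lemma.
\end{proof}

\subsection{Locally split complexes}

For the rest of this section we assume the following hypothesis, where $\square_\mu$ is Jensen's square principle.
\begin{itemize}
\item[(H)] There are arbitrarily large cardinals $\mu$ such that $\mu^{\beth_\omega}=\mu$, $2^\mu=\mu^+$, and $\square_\mu$ holds.
\end{itemize}
If $0^\sharp$ does not exist, then Jensen's covering theorem gives $2^\mu=\mu^+$ and $\square_\mu$ for every singular strong limit cardinal $\mu$ \cite{devlin}. Those of cofinality greater than $\beth_\omega$ witness (H). In particular, (H) holds if $V=L$.

From now on, unadorned tensor products are derived and over $R$. We fix a regular cardinal $\kappa$.

\begin{definition}
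A \emph{pointed complex} is an object $e\colon R\to A$ of $D(R)_{R/}$. It is \emph{split} if $e$ has a retraction. It is \emph{$\kappa$-locally split} if it is the colimit of a diagram of split pointed complexes indexed by a $\kappa$-directed poset. We write $\mathcal{A}_\kappa$ for the class of connective $\kappa$-locally split pointed complexes.
\end{definition}

For a sequence of pointed complexes $A_n$, we write $\bigotimes_nA_n$ for the colimit of the $A_0\otimes\dots\otimes A_n$ along the maps induced by the points.

\begin{lemma}\label{lemmatensor}
The class $\mathcal{A}_\kappa$ is closed under finite and countable tensor products.
\end{lemma}
\begin{proof}
Connectivity is preserved. Write $A_n=\colim_{i\in I_n}A_{n,i}$ with $I_n$ $\kappa$-directed and all $A_{n,i}$ split. The poset $I=\prod_nI_n$ is $\kappa$-directed, and its projections to the finite subproducts are cofinal. Interchanging colimits gives $\bigotimes_nA_n\simeq\colim_{(i_n)\in I}\bigotimes_nA_{n,i_n}$. Each term on the right is split by the tensor product of the retractions.
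\end{proof}

The next lemma adapts the ladder system construction of almost free groups, for which see \cite{em}. It is the only step that uses (H).

\begin{lemma}\label{lemmaladder}
Let $Y$ be an $R$-module with $\Hom_R(M_n,Y)=0$ for some $n$. Then there is $A\in\mathcal{A}_\kappa$ with $\Hom_R(H^0A,Y)=0$.
\end{lemma}
\begin{proof}
Let $\theta=\theta_n$, and regard $t_\beta$, $a_\beta$ and $\sigma(\varepsilon)$ as elements of $R\supseteq R_n$. Apply Lemma~\ref{lemmaapp} to $\theta$, $\kappa$ and $Y$ to obtain $\lambda$, $\rho$, $E$ and $(\eta_\delta,i_\delta,j_\delta)_{\delta\in E}$. Let $N$ be the $R$-module with generators
\[e,\qquad w(s,i)\quad(s\in\lambda^{<\theta},\ i<\rho),\qquad x_\delta,\ z_{\delta,\beta}\quad(\delta\in E,\ \beta<\theta),\]
subject to the relations
\begin{equation}\label{equN}
x_\delta-a_\beta e-t_\beta z_{\delta,\beta}=w(\eta_\delta|_\beta,i_\delta)-w(\eta_\delta|_\beta,j_\delta)\qquad(\delta\in E,\ \beta<\theta).
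\end{equation}

We first show that $(N,e)$ is $\kappa$-locally split. For $\alpha<\lambda$, let $N_\alpha$ have the same generators, but only the relations with $\delta<\alpha$. Then $N$ is the $\kappa$-directed colimit of the $N_\alpha$, also in $D(R)$. So it suffices to find $r\colon N_\alpha\to R$ with $r(e)=1$. Choose $b\colon E\cap\alpha\to\theta$ as in Lemma~\ref{lemmaapp}.1. Let $\varepsilon\colon\lambda\times\rho\to k$ be the characteristic function of
\[\{(\eta_\delta(\gamma),i_\delta)\mid\delta\in E\cap\alpha,\ b(\delta)\leq\gamma<\theta\}.\]
Put $r(e)=1$ and $r(w(s,i))=\sigma(\gamma\mapsto\varepsilon(s(\gamma),i))$. For $\delta\in E\cap\alpha$ define
\[\varepsilon_\delta(\gamma)=1+\varepsilon(\eta_\delta(\gamma),i_\delta)-\varepsilon(\eta_\delta(\gamma),j_\delta)\in k.\]
The tails given by $b$ are disjoint and $i_\delta\neq j_\delta$. So for $\gamma\geq b(\delta)$ we have $\varepsilon_\delta(\gamma)=1+1-0=0$. The relation (\ref{equN}) now requires
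\[r(x_\delta)-\sigma(\varepsilon_\delta|_\beta)=t_\beta\,r(z_{\delta,\beta}).\]
Put $r(x_\delta)=\sigma(\varepsilon_\delta|_{b(\delta)})$. The left side is then zero for $\beta\geq b(\delta)$, and is divisible by $t_\beta$ for $\beta<b(\delta)$ by (\ref{equcauchy}). So suitable values $r(z_{\delta,\beta})$ exist. We send the remaining generators to $0$.

Next, every homomorphism $h\colon N\to Y$ kills $e$. Indeed, apply Lemma~\ref{lemmaapp}.2 to $c(s,i)=h(w(s,i))$. This gives $\delta\in E$ such that $h$ kills the right side of (\ref{equN}) for all $\beta$. Then $h(e)$, $h(x_\delta)$ and the $h(z_{\delta,\beta})$ satisfy (\ref{equB}). They define a homomorphism $M_n\to Y$, which is zero by assumption.

Finally, let $A\in\mathcal{A}_\kappa$ be the tensor product of countably many copies of $(N,e)$. The module $H^0A$ is generated by the elements $v_0\otimes\dots\otimes v_m=v_0\otimes\dots\otimes v_m\otimes e$ with $v_i\in N$. For any $h\colon H^0A\to Y$, the map $v\mapsto h(v_0\otimes\dots\otimes v_m\otimes v)$ is a homomorphism $N\to Y$, and so it kills $e$. Hence $h=0$.
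\end{proof}

\begin{lemma}\label{lemmakill}
Let $Y$ be an $R$-module with $\Hom_R(M_{<n},Y)=0$ for some $n$. Then there is $A\in\mathcal{A}_\kappa$ with $\Hom_R(H^0A,Y)=0$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, then $Y=0$ and we take $A=R$. Suppose that $\Hom_R(M_{<n+1},Y)=\Hom_R(M_{<n},\Hom_R(M_n,Y))$ vanishes. By induction there is $A'\in\mathcal{A}_\kappa$ with
\[0=\Hom_R(H^0A',\Hom_R(M_n,Y))\cong\Hom_R(M_n,\Hom_R(H^0A',Y)).\]
Lemma~\ref{lemmaladder} gives $A''\in\mathcal{A}_\kappa$ with $\Hom_R(H^0A'',\Hom_R(H^0A',Y))=0$. Take $A=A'\otimes A''$.
\end{proof}

\begin{theorem}\label{thmacyclic}
Assume {\upshape(H)}. For every regular cardinal $\kappa$ there is a $\kappa$-locally split pointed complex $A$ with $\RHom_R(A,R)=0$.
\end{theorem}
\begin{proof}
We choose $A_0,A_1,\dots\in\mathcal{A}_\kappa$ recursively, so that with $A_{<n}=A_0\otimes\dots\otimes A_{n-1}$ the complex $Y_n=\RHom_R(A_{<n},R)$ lies in degrees $\geq n$. This holds for $Y_0=R$. Suppose it holds for $Y_n$. By Proposition~\ref{propdepth}, the complex
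\[\RHom_R(M_{<n+1},Y_n)\simeq\RHom_R(A_{<n},\RHom_R(M_{<n+1},R))\]
lies in degrees $\geq n+1$. So $\Hom_R(M_{<n+1},H^nY_n)=0$ by (\ref{equbottom}). Lemma~\ref{lemmakill} gives $A_n\in\mathcal{A}_\kappa$ with $\Hom_R(H^0A_n,H^nY_n)=0$. By (\ref{equbottom}) again, $Y_{n+1}\simeq\RHom_R(A_n,Y_n)$ lies in degrees $\geq n+1$.

Let $A=\bigotimes_nA_n$, which lies in $\mathcal{A}_\kappa$ by Lemma~\ref{lemmatensor}. For every $m$, the complex $\RHom_R(A,R)\simeq\lim_{n\geq m}Y_n$ lies in degrees $\geq m$. Hence it is zero.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{corfunctor}
Assume {\upshape(H)}. Let $F\colon D(R)\to\mathcal{S}$ be a functor with a transformation $\Map(R,-)\to F$ which is an equivalence at $R$. Suppose $F(A)$ is contractible whenever $\RHom_R(A,R)=0$. Then $F$ is not accessible.
\end{corollary}
\begin{proof}
Suppose $F$ preserves $\kappa$-filtered colimits. Let $A=\colim_iA_i$ be as in Theorem~\ref{thmacyclic}, with split points $e_i\colon R\to A_i$. As $\colim_i\pi_0F(A_i)=\pi_0F(A)$ is a singleton, there is an $i$ such that $e_i$ and $0$ have the same image in $\pi_0F(A_i)$. Applying a retraction of $e_i$, we find that $1=0$ in $\pi_0F(R)\cong R$. This is a contradiction.
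\end{proof}

\begin{corollary}\label{corbousfield}
Assume {\upshape(H)}. The cohomological Bousfield class $\{A\in D(R)\mid\RHom_R(A,R)=0\}$ is not generated by a set as a localizing subcategory.
\end{corollary}
\begin{proof}
Otherwise it is the kernel of an accessible exact localization functor $L$ on $D(R)$, for which $R$ is local. Then $F=\Map(R,L-)$ contradicts Corollary~\ref{corfunctor}.
\end{proof}

\section{Perfect complexes and their sheaves}\label{secperf}

We now return to sheaves. Let $R$ be the ring of Definition~\ref{defring}. The $\infty$-category $\Perf(R)$ of perfect complexes is small and stable. In particular it has finite limits, so it is covered by \cite{stenzel}.

\begin{theorem}\label{thmneg}
Assume {\upshape(H)}, and let $\cC=\Perf(R)$. Then $\Sh_\Geo(\cC)=\Shc$ is not presentable. The chain of $\infty$-toposes $\Sh_{\Geo_\kappa}(\cC)$ does not stabilize, and every sub-canonical subtopos of $\PC$ properly contains another one.
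\end{theorem}
\begin{proof}
As $D(R)\simeq\mathrm{Ind}(\cC)$, the restricted Yoneda embedding $j\colon D(R)\to\PC$ is fully faithful and preserves limits and filtered colimits. It extends $y$.

Suppose that $\RHom_R(A,R)=0$. Then $\RHom_R(A,Q)=0$ for all perfect complexes $Q$. We claim that $jA\to j0=1$ is a canonical cover. The $n$-th diagonal of $A\to0$ in $D(R)$ has fiber $A[-n]$. So every base change of $\Delta^n(jA\to1)$ to a representable $yP$ is the image under $j$ of a map $P'\to P$ in $D(R)$ with fiber $A[-n]$. For perfect $Q$, the map $\Map(P,Q)\to\Map(P',Q)$ is then an equivalence. As $j$ is fully faithful, this proves the claim.

Suppose that $\Shc$ is a subtopos, with localization functor $L\colon\PC\to\PC$. The functor $F(A)=(LjA)(R)$ is accessible. The unit gives a transformation $\Map(R,-)\to F$, which is an equivalence at $R$ because $yR\in\Shc$. By the claim, $F(A)$ is contractible whenever $\RHom_R(A,R)=0$. This contradicts Corollary~\ref{corfunctor}. All assertions now follow from Corollary~\ref{corequiv}.
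\end{proof}

\begin{corollary}\label{corind}
Consider the statement {\upshape(Can)}, or its restriction to $\infty$-categories with pullbacks.
\begin{enumerate}
\item It holds if for every infinite $\mu$ there is a $\mu$-strongly compact cardinal.
\item It implies that {\upshape(H)} fails, and in particular that $0^\sharp$ exists.
\end{enumerate}
Hence it is not provable in ZFC if ZFC is consistent, and it is not refutable in ZFC if a proper class of strongly compact cardinals is consistent.
\end{corollary}
\begin{proof}
Part 1 follows from Theorem~\ref{thmpos}, and Part 2 from Theorem~\ref{thmneg}. For the last sentence, recall that (H) holds in the constructible universe.
\end{proof}

One can also separate the existence of the canonical localization from its accessibility. Casacuberta and Guti\'errez \cite{cg} proved that, under the weak Vop\v{e}nka principle, the local objects for any class of maps in a presentable $\infty$-category form a reflective subcategory.

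\begin{corollary}\label{corwvp}
Assume the weak Vop\v{e}nka principle. Then for every small $\cC$, the $\infty$-category $\Shc$ is the smallest sub-canonical left exact localization of $\PC$. If {\upshape(H)} holds as well, then $\Sh_\Geo(\Perf(R))$ is a left exact localization of a presheaf $\infty$-topos which is not accessible.
\end{corollary}
\begin{proof}
Combine the quoted result with Theorem~\ref{thmlex}, Proposition~\ref{propinter} and Theorem~\ref{thmneg}.
\end{proof}

\begin{remark}
The two hypotheses are compatible. Let $\delta$ be a Woodin cardinal in a Mitchell--Steel model such as $M_1$. The universe $V_\delta$ of that model satisfies the weak Vop\v{e}nka principle by \cite{wilson}. It satisfies GCH, and $\square_\mu$ for all $\mu$ by \cite{sz}, and so it satisfies (H).
\end{remark}

\begin{remark}
We leave three questions open. Corollary~\ref{corind} does not determine the exact large cardinal strength of (Can). We do not know whether $\Shc$ can fail to be reflective, for instance if $V=L$. And our construction depends on the size of $R$, so it does not decide whether cohomological Bousfield classes of spectra are generated by sets.
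\end{remark}

\section{Appendix on ladder systems}\label{secapp}

We derive the combinatorial input of Lemma~\ref{lemmaladder} from (H). The methods are standard \cite{em}. We write $\lambda^{<\theta}$ for the set of sequences in $\lambda$ of length less than $\theta$. We use the following theorem of Shelah \cite{shelah}: if $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(E)$ holds for every stationary set $E\subseteq\mu^+$ of ordinals of cofinality different from $\mathrm{cf}(\mu)$. That is, there are sets $D_\delta\subseteq\delta$, $\delta\in E$, such that for every $D\subseteq\mu^+$ the set $\{\delta\in E\mid D\cap\delta=D_\delta\}$ is stationary.

\begin{lemma}\label{lemmaapp}
Assume {\upshape(H)}. Let $\theta<\beth_\omega$ be an infinite regular cardinal, $\kappa$ a cardinal and $Y$ a non-empty set. Then there are a regular cardinal $\lambda>\kappa$, a cardinal $\rho$, a set $E\subseteq\lambda$, and for each $\delta\in E$ a strictly increasing map $\eta_\delta\colon\theta\to\lambda$ and distinct $i_\delta,j_\delta<\rho$, with the following properties.
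\begin{enumerate}
\item For each $\alpha<\lambda$ there is a function $b\colon E\cap\alpha\to\theta$ such that the tails $\{\eta_\delta(\gamma)\mid\gamma\geq b(\delta)\}$, for $\delta\in E\cap\alpha$, are pairwise disjoint.
\item For each $c\colon\lambda^{<\theta}\times\rho\to Y$ there is $\delta\in E$ with $c(\eta_\delta|_\beta,i_\delta)=c(\eta_\delta|_\beta,j_\delta)$ for all $\beta<\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an infinite $\rho>|Y|^\theta$, and then $\mu>\kappa,\rho$ as in (H). Put $\lambda=\mu^+$. We have $\mu^\theta=\mu$, and hence $\mathrm{cf}(\mu)>\theta$. Let $(C_\alpha)$ be a $\square_\mu$-sequence. Thus, for each limit $\alpha<\lambda$, the set $C_\alpha$ is closed unbounded in $\alpha$ of order type at most $\mu$, and $C_\xi=C_\alpha\cap\xi$ for every limit point $\xi<\alpha$ of $C_\alpha$. The order type of $C_\delta$ is constant on some stationary set $E$ of ordinals of cofinality $\theta$. Each $C_\alpha$ then has at most one limit point in $E$. So $E\cap\alpha$ is non-stationary in $\alpha$ whenever $\alpha<\lambda$ has uncountable cofinality. For $\delta\in E$, let $\eta_\delta\colon\theta\to\delta$ be strictly increasing and cofinal.

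For Part 1, we show by induction on $\alpha<\lambda$ that for all $\xi<\alpha$, the $\eta_\delta$ with $\delta\in E\cap(\xi,\alpha]$ have pairwise disjoint tails above $\xi$. Successor steps are trivial. Let $\alpha$ be a limit. There is a closed unbounded $K\subseteq\alpha$ with least element $\xi$ and no other element in $E$; if $\mathrm{cf}(\alpha)=\omega$, we use successor ordinals. Every $\delta\in E\cap(\xi,\alpha)$ lies in $(\zeta,\zeta']$ for consecutive elements $\zeta<\zeta'$ of $K$. The inductive hypothesis for these disjoint intervals gives disjoint tails for all such $\delta$. If $\alpha\in E$, then $\eta_\alpha$ has fewer than $\theta$ values below each such $\delta$, so these values are bounded in $\delta$. We shorten each tail to avoid them, and take any tail of $\eta_\alpha$ above $\xi$.

For Part 2, note that $|\alpha^{<\theta}\times\rho\times Y|\leq\mu$ for all $\alpha<\lambda$. So there is a bijection $\pi\colon\lambda^{<\theta}\times\rho\times Y\to\lambda$, and the set
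\[G=\{\delta<\lambda\mid\pi[\alpha^{<\theta}\times\rho\times Y]\subseteq\delta\text{ for all }\alpha<\delta\}\]
is closed unbounded. Let $(D_\delta)_{\delta\in E}$ be a $\diamondsuit(E)$-sequence, and put $T_\delta=\{\eta_\delta|_\beta\mid\beta<\theta\}$. Suppose that $\pi^{-1}[D_\delta]\cap(T_\delta\times\rho\times Y)$ is the graph of a function $c_\delta\colon T_\delta\times\rho\to Y$. As $\rho>|Y|^\theta$, we can then choose $i_\delta\neq j_\delta$ with $c_\delta(-,i_\delta)=c_\delta(-,j_\delta)$. For all other $\delta$ we choose $i_\delta\neq j_\delta$ arbitrarily.

Given $c$, let $D$ be the image of its graph under $\pi$, and choose $\delta\in E\cap G$ with $D\cap\delta=D_\delta$. Each member of $T_\delta$ is bounded in $\delta$, so $\pi[T_\delta\times\rho\times Y]\subseteq\delta$. Hence $c_\delta$ is defined and is the restriction of $c$. So $\delta$ is as required.
\end{proof}

\end{document}
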